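\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{\bf Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{char}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\F{\mathbb{F}}
\def\k{\Bbbk}
\def\TT{\mathbf{T}}

\title[Integral equivariant Chow cohomology of spherical varieties]{Integral equivariant Chow cohomology\\ of complete spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

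\begin{abstract}
We describe, by relations among fixed points, the integral torus-equivariant Chow cohomology of every complete spherical variety in every characteristic. This extends a theorem of Gonzales for rational coefficients in characteristic zero. Over the integers, congruences on pairs, triples and quadruples of fixed points no longer suffice. For normal varieties in characteristic zero we bound the additional relations sharply in terms of birational invariants. We also prove that a complete normal embedding of a reductive group has the integral Chang--Skjelbred property if and only if the group has no direct factor $Sp_{2n}$.
\end{abstract}

\maketitle

\section{Introduction and motivation}

Fix an algebraically closed field $\k$, a connected reductive group $G$ over $\k$, a Borel subgroup $B$ and a maximal torus $T\subset B$. Let $\Delta$ be the character group of $T$ and $S$ its symmetric algebra over $\Z$. A $G$-variety $X$, normal or not, is {\em spherical} when $B$ has an open orbit in it. The set $X^T$ is then finite. Hence a class in the equivariant operational Chow ring $A^*_T(X)$ of Edidin and Graham \cite{EG} restricts to a finite family $(f_x)_{x\in X^T}$ of elements of $S$. The problem is to decide which families occur.

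Brion solved this problem with rational coefficients for smooth projective $X$ \cite[Theorem 7.3]{Br}. His answer is a list of congruences, each involving two, three or four fixed points. Gonzales extended it to singular complete spherical varieties \cite[Theorem 4.8]{Go}. His theorem is again over $\Q$, and it assumes that $\ch\k=0$ and that $X$ is covered by $T$-stable affine open sets. Analogues in $K$-theory are due to Banerjee and Can \cite{BC} for smooth varieties, and to Anderson, Gonzales and Payne \cite{AGP} for singular varieties in characteristic zero. The $K$-theoretic results are integral, but Riemann--Roch transfers them to Chow cohomology only rationally.

Over $\Z$ there is a new difficulty: two non-proportional characters may have a common factor in $S$, namely a prime number $p$. In topology this is dealt with by restricting the isotropy groups \cite{FP}, or by bringing in the fixed points of the $p$-torsion subgroup $T[p]$; see \cite[Theorem 7.3.4]{AF} and \cite{Z}. These results assume that the equivariant cohomology is a free module. Among singular varieties, the toric case is known by work of Payne \cite{Pa}, and Suzuki \cite{Suz} has recently treated non-faithful actions on complete toric varieties by means of Minkowski weights. Gonzales asked which singular varieties have the integral Chang--Skjelbred property, meaning that $A^*_T(X)$ is cut out by the fixed loci of subtori of codimension one. He predicted that projective embeddings of adjoint semisimple groups do \cite[Section 3.2]{Go}.

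\smallskip

Our main result, Theorem \ref{main}, presents $A^*_T(X)$ over $\Z$ for every complete spherical variety, with no hypothesis on the characteristic, the singularities or the action. The rational relations take a uniform shape that depends only on the $T$-stable curves and the Weyl group. They must be supplemented by one relation for each prime $p$ and each $B$-orbit $O$ such that $O^{T[p]}$ is infinite. That relation is an explicit sum over the cones of a fan, except possibly when $p=\ch\k$, or when $p=2$ and $G$ has a direct factor $Sp_{2n}$. In those cases its coefficients are computed by a recursion.

It is natural to ask whether the new relations are really needed. Theorem \ref{sharp} answers this in characteristic zero. Suppose for simplicity that $G$ has no direct factor $Sp_{2n}$, and let $M\subset\Delta$ be the weight lattice of a spherical homogeneous space. The rational relations suffice over $\Z$ for all its complete normal embeddings exactly when $\Delta/M$ is torsion free. All these embeddings have the Chang--Skjelbred property exactly when the torsion of $\Delta/M$ is cyclic. There is no universal bound on the number of fixed points in a relation, even for spaces of quadrics.

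Finally, Theorem \ref{groups} shows, in any characteristic, that a complete normal embedding of $G$ has the Chang--Skjelbred property if and only if $G$ has no direct factor $Sp_{2n}$ with $n\geq1$. With the usual convention that embeddings are normal, this confirms the prediction of Gonzales and determines its exact range.

\smallskip

The article is organized as follows. Section 2 recalls the results that we use and describes the fixed points of subgroups of $T$ in a $B$-orbit. Section 3 gives an integral localization criterion. It follows the method of Chang and Skjelbred \cite{CS}, as adapted to $\Z$ in \cite{AF}, with the Kronecker duality of \cite{Go} taking the place of freeness. Section 4 proves the three theorems. The last two rest on the horospherical contraction of Popov and Grosshans \cite{Po,Gr}, which we use to control stabilizers in $T$. Section 5 discusses the limits of the results.

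\section{Definitions and basic properties}

\subsection{Conventions and notation}
Schemes are separated and of finite type over $\k$. Varieties, including curves and surfaces, are reduced and irreducible. We assume $\dim T\geq 1$. We write $\mathcal Q$ for the fraction field of $S$, $W$ for the Weyl group, $U$ for the unipotent radical of $B$, and $U_\alpha$, $s_\alpha$ for the root subgroup and the reflection attached to a root $\alpha$. A character is {\em primitive} if it lies in $n\Delta$ for no $n\geq2$.

A rational function $h$ on a $T$-variety $Y$ has {\em weight} $\eta$ if $h(ty)=\eta(t)h(y)$. The weights of nonzero functions form a lattice $\Lambda(Y)\subset\Delta$. Since $Y$ has a dense $T$-stable affine open subset \cite{Su}, a general $T$-orbit in $Y$ has the same lattice, and its dimension is $\rk\Lambda(Y)$. The {\em weight} of a $T$-stable curve $C$ is a generator of $\Lambda(C)$.

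For a subgroup scheme $D\subset T$, let $D^\perp\subset\Delta$ be the group of characters trivial on $D$. Fixed loci $X^D$ are given their reduced structure. A $T$-stable subvariety $Y$ lies in $X^D$ if and only if $\Lambda(Y)\subset D^\perp$. The subtori of codimension one are the groups $\ker\chi$ with $\chi$ primitive. The scheme-theoretic kernel of $t\mapsto t^n$ is denoted by $T[n]$, so that $T[n]^\perp=n\Delta$. The letter $p$ denotes any prime number, and $T[p]$ is smooth unless $p=\ch\k$. We put
$$r_p(X)=\max\{\dim Tx\mid x\in X^{T[p]}\}.$$

As in \cite{Go}, a complete $T$-scheme $X$ has the {\em Chang--Skjelbred property}, or {\em CS property}, if $i_T^*:A^*_T(X)\to A^*_T(X^T)$ is injective and its image is the intersection of the images of the rings $A^*_T(X^{\ker\chi})$, for $\chi$ primitive.

\subsection{Equivariant Chow groups and multiplicities}
We refer to \cite[Definition 2.3]{Go} for $T$-linear schemes. We need only the following case. A $T$-scheme is $T$-linear if it has a finite filtration by closed $T$-stable subsets with successive differences of the form $T'\times V$, where $T'$ is a quotient torus of $T$ and $V$ is a $T$-module. The next statements hold in any characteristic.

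\begin{thm}\label{known}
Let $X$ be a $T$-scheme.
\begin{enumerate}[(a)]
\item \cite[Theorem 2.1]{Br} The $S$-module $A^T_*(X)$ is generated by the classes of the $T$-stable subvarieties $Y$. If $h$ is a nonzero rational function of weight $\eta$ on $Y$, then $\eta[Y]=\sum_Z\ord_Z(h)[Z]$.
\item \cite[Proposition 2.13]{Go} The map $A^T_*(X^T)\otimes_S\mathcal Q\to A^T_*(X)\otimes_S\mathcal Q$ is an isomorphism.
\item \cite[Lemma 2.7 and Proposition 3.5]{Go} If $X$ is complete and $T$-linear, then $A^T_*(X)$ is finitely generated, and cap product followed by pushforward to a point gives an isomorphism $A^*_T(X)\simeq\Hom_S(A^T_*(X),S)$. \qed
\end{enumerate}
\end{thm}

Part (c) is the equivariant form of the Kronecker duality of \cite{FMSS,To}.

Let $Y$ be a complete $T$-variety with $Y^T$ finite. By (b) we can write $[Y]=\sum_x e_x(Y)[x]$ with unique $e_x(Y)\in\mathcal Q$, the {\em equivariant multiplicities} \cite[Section 4]{Br}. For a family $f=(f_x)$ set
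$$\int_Yf=\sum_{x\in Y^T}e_x(Y)f_x\in\mathcal Q.$$
With $h$ as in (a), we have
\begin{equation}\label{rec}
\eta\int_Yf=\sum_Z\ord_Z(h)\int_Zf.
\end{equation}
This computes all such sums by induction on the dimension. The sum does not change if we pull $f$ back along a proper birational equivariant morphism from a variety with finitely many fixed points. At a smooth point, $e_x(Y)$ is the inverse of the product of the tangent weights. In particular, let $C$ be a curve of weight $\eta$, and let $x,y$ be the images of the two fixed points of its normalization $\P^1$. Then
\begin{equation}\label{curve}
\int_Cf=\pm\frac{f_x-f_y}{\eta}.
\end{equation}

More generally, suppose that $Y$ has a dense $T$-orbit, of dimension $r$. Its normalization is a toric variety with character lattice $\Lambda(Y)$, and each maximal cone $\sigma$ of the fan gives a point $x(\sigma)\in Y^T$. Triangulate each dual cone $\sigma^\vee$ into simplicial cones $\langle u_1,\dots,u_r\rangle$ with $u_i\in\Lambda(Y)$. By \cite[Section 5]{Br}, see also \cite{KP},
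\begin{equation}\label{toric}
\int_Yf=\sum_\sigma f_{x(\sigma)}\sum_{\langle u_1,\dots,u_r\rangle\subset\sigma^\vee}\frac{[\Lambda(Y):\Z u_1+\dots+\Z u_r]}{u_1\cdots u_r}.
\end{equation}
The action need not be faithful here, because \eqref{rec} is the same for $T$ and for its quotient with character group $\Lambda(Y)$.

\subsection{Fixed points in $B$-orbits}
Let $O$ be a homogeneous $B$-variety. Let $M(O)\subset\Delta$ be the group of weights of $B$-eigenfunctions on $O$, and let $T_O=\Spec\k[M(O)]$. For $D\subset T$, the centralizer of $D$ in $B$ is $B^D=TU^D$, where $U^D$ is the product of the $U_\alpha\subset U$ with $\alpha\in D^\perp$.

The product decomposition below appears in the proof of \cite[Theorem 2.5]{Go}, where it is credited to Brion. We give an argument that covers arbitrary stabilizers in positive characteristic.

\begin{lem}\label{orbit}
There is a $T$-equivariant isomorphism $O\simeq T_O\times V$, where $V$ is a $T$-module. Hence $O^D$ is empty unless $M(O)\subset D^\perp$, and in that case $O^D\simeq T_O\times V^D$. If $D$ is smooth, or if the orbit maps $B\to O$ are separable, then $B^D$ acts transitively on $O^D$.
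\end{lem}

\begin{proof}
The variety $O$ is affine, being homogeneous under a connected solvable group. Choose connected normal subgroups $1=U_0\subset\dots\subset U_n=U$ of $B$ with $U_i/U_{i-1}\simeq\mathbb G_a$, and put $A_i=\k[O]^{U_i}$. A $B$-eigenvector in $\k[O]$ is a unit, and its weight determines it up to a scalar. So $A_n\simeq\k[M(O)]$.

Suppose that $A_{i-1}\neq A_i$. For $a\in A_{i-1}$, the translate $u\cdot a$ is a polynomial in $u\in U_i/U_{i-1}$, with leading coefficient in $A_i$. Let $m$ be the least positive degree that occurs. The coefficients of $u^m$ for the elements of degree at most $m$ form a nonzero $B$-stable ideal of $A_i$. This ideal contains a $B$-eigenvector, so it contains $1$. Taking a weight component, we find a $T$-eigenvector $g\in A_{i-1}$ of degree $m$ with leading coefficient $1$.

For any $\mathbb G_a$-action on a domain $A$, an element $g$ of least positive degree with leading coefficient $c$ satisfies $A[c^{-1}]=A^{\mathbb G_a}[c^{-1}][g]$ \cite[Lemma 2.2]{CM}. Thus $A_{i-1}=A_i[g]$, and $g$ is transcendental over $A_i$ because its degree is positive. The decomposition follows by descending induction on $i$.

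Assume that the orbit maps are separable, and let $x\in O^D$. The surjection $\mathrm{Lie}(B)\to T_xO$ remains surjective on $D$-invariants. So each $B^D$-orbit is open in the irreducible variety $O^D$, and there is only one. If $D$ is smooth, apply this to the quotient of $B$ by the reduced stabilizer of a point, which maps bijectively and equivariantly onto $O$.
\end{proof}

A spherical variety has finitely many $B$-orbits in any characteristic \cite{Kn}. This gives the following consequence.

\begin{cor}\label{strata}
Let $X$ be a spherical variety. Then $X^T$ is finite. For every $D\subset T$, the scheme $X^D$ is $T$-linear, and $A^T_*(X^D)$ is generated by the classes of the closures of the nonempty sets $O^D$, where $O$ runs over the $B$-orbits. The loci $X^{T[p]}$ and $X^{\ker\chi}$ equal $X^T$ for all but finitely many primes $p$ and primitive characters $\chi$.
\end{cor}

\begin{proof}
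Since $B^T=T$, each $O^T$ has at most one point. The sets $O^D\simeq T_O\times V^D$ stratify $X^D$. Each is open in a $T$-module, so its equivariant Chow group is generated by its fundamental class. The right exact sequence for a closed subset and its complement now gives the generators. As $D$ varies, only finitely many sets $O^D$ occur. Those of positive dimension have $\Lambda(O^D)\neq0$, which proves the last assertion.
\end{proof}

\section{Kronecker duality and integral localization}

We write $S_{(\chi)}$ and $S_{(p)}$ for the localizations of $S$ at the prime ideals generated by a primitive character $\chi$ and by a prime number $p$.

\begin{prop}\label{crit}
Let $X$ be a complete $T$-linear scheme with $X^T$ finite. Then $i_T^*$ is injective. For $f\in S^{X^T}$ the following are equivalent, where $Y$ runs over $T$-stable subvarieties.
\begin{enumerate}[(a)]
\item $f$ is in the image of $i_T^*$.
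\item $\int_Yf\in S$ for all $Y\subset X$.
\item $\int_Yf\in S_{(\chi)}$ for all primitive $\chi$ and all $Y\subset X^{\ker\chi}$, and $\int_Yf\in S_{(p)}$ for all $p$ and all $Y\subset X^{T[p]}$.
\end{enumerate}
The same holds with rational coefficients, with the conditions at the primes $p$ omitted.
\end{prop}

\begin{proof}
By Theorem \ref{known}(c), a class is an $S$-linear map $A^T_*(X)\to S$, and its restriction to $x$ is its value on $[x]$. By Theorem \ref{known}(b), there is exactly one $S$-linear map $A^T_*(X)\to\mathcal Q$ with prescribed values $f_x$ on the $[x]$. It sends $[Y]$ to $\int_Yf$. This proves injectivity and the equivalence of (a) and (b). Clearly (b) implies (c).

Assume (c). Since $S$ is factorial, it suffices to prove that $\int_Yf\in S_{\mathfrak p}$ for each prime ideal $\mathfrak p$ of height one. Define $D\subset T$ by $D^\perp=\mathfrak p\cap\Delta$. Then $D=\ker\chi$ if $\mathfrak p=(\chi)$, $D=T[p]$ if $\mathfrak p=(p)$, and $D=T$ otherwise. We use induction on $\dim Y$. If $Y\subset X^D$, then either (c) applies or $Y$ is a point. If not, $Y$ carries a rational function of some weight $\eta\notin\mathfrak p$. As $\eta$ is a unit in $S_{\mathfrak p}$, formula \eqref{rec} completes the induction.

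Over $\Q$ the ideals $(p)$ do not occur. Finite generation of $A^T_*(X)$ allows us to clear denominators, and the same proof applies.
\end{proof}

\begin{cor}\label{cs}
A complete spherical variety with $r_p(X)\leq1$ for all $p$ has the CS property.
\end{cor}

\begin{proof}
Suppose that $f$ comes from each $A^*_T(X^{\ker\chi})$. Then $\int_Yf\in S$ whenever $\rk\Lambda(Y)\leq1$. By hypothesis, this covers every $Y$ in Proposition \ref{crit}(c).
\end{proof}

For smooth projective varieties there is a strong converse.

\begin{prop}\label{fail}
Let $X$ be a smooth projective spherical variety with $r=r_p(X)\geq1$. There is a family $f\in S^{X^T}$ outside the image of $i_T^*$ such that:
\begin{enumerate}[(a)]
\item $pf$ is in the image;
\item on each set of at most $r$ fixed points, $f$ agrees with an element of the image;
\item if $r\geq2$, then $f$ comes from $A^*_T(X^H)$ for every subtorus $H$ of codimension one.
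\end{enumerate}
\end{prop}

\begin{proof}
Choose an ample $T$-linearized line bundle $\mathcal L$, and consider the polytope of the closure of an $r$-dimensional orbit in $X^{T[p]}$. Take a vertex and $r$ independent edges at it. They give a fixed point $x$ and curves $C_1,\dots,C_r$ that join $x$ to distinct fixed points $y_1,\dots,y_r\neq x$. The weights $\eta_i$ of these curves are linearly independent and lie in $p\Delta$.

Let $\epsilon$ be the product of the weights of $T_xX$. By the self-intersection formula, the Poincar\'e dual of $[C_i]$ restricts to $\pm\epsilon/\eta_i$ at $x$, and to zero outside $\{x,y_i\}$. Multiplying it by $\pm\eta_i/p$, we get a class $c_i$ with value $\epsilon/p\in S$ at $x$.

Let $f_x=\epsilon/p$, and let $f$ vanish elsewhere. Then $\int_Xf=1/p$, so $f$ is not in the image, whereas $pf$ is the restriction of $[x]$. The family $f$ agrees with $0$ away from $x$, and with $c_i$ away from $y_i$. A set of at most $r$ points misses one of $x,y_1,\dots,y_r$, which proves (b).

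For (c), choose $i$ with $\eta_i$ nontrivial on $H$. The weights of $\mathcal L$ at $x$ and $y_i$ differ by a nonzero multiple of $\eta_i$, so these points lie in different connected components of $X^H$. Take the class equal to $c_i$ on the component of $x$ and to zero on the others.
\end{proof}

\section{Integral equivariant Chow cohomology of spherical varieties}

\subsection{Preliminaries}
We begin with a standard fact on root data. Here $Sp_2=SL_2$.

\begin{lem}\label{roots}
No root lies in $n\Delta$ for $n\geq3$. The positive roots in $2\Delta$ are linearly independent. Such roots exist if and only if $G$ has a direct factor $Sp_{2n}$ with $n\geq1$.
\end{lem}

\begin{proof}
The first claim follows from $\langle\alpha,\alpha^\vee\rangle=2$. For distinct positive roots in $2\Delta$, both Cartan integers are even and their product is less than $4$. So these roots are orthogonal.

If $\alpha\in2\Delta$, then all $\langle\alpha,\beta^\vee\rangle$ are even. By the classification, $\alpha$ is a long root in a component of type $C_n$, $n\geq 1$. The long roots of this component are $\pm2e_1,\dots,\pm2e_n$ with $e_i\in\Delta$. The coroots $(2e_i)^\vee$ are dual to the $e_i$ and span the coroot lattice of the component. Hence $\bigoplus\Z e_i$ splits off from the root datum, and it gives a direct factor $Sp_{2n}$. The converse is clear.
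\end{proof}

Next we treat the surfaces fixed by a subtorus of codimension one; compare \cite[Section 7]{Br} and \cite[Section 4.2]{Go}. A single formula covers all of them, including the non-normal ones.

\begin{lem}\label{surface}
Let $X$ be a complete spherical variety, $\chi$ a primitive character and $H=\ker\chi$. If no root is a multiple of $\chi$, then $\dim X^H\leq1$.

If a root $\alpha$ is a multiple of $\chi$, then $\dim X^H\leq2$. In this case each surface $Y\subset X^H$ has fixed points $x,y$, either equal or lying on a $T$-stable curve in $Y$, such that $Y^T=\{x,s_\alpha x,y,s_\alpha y\}$ and
$$\int_Yf=\frac{c}{\chi^2}\,\bigl(f_x+f_{s_\alpha x}-f_y-f_{s_\alpha y}\bigr)$$
for a constant $c\in\Q\setminus\{0\}$.
\end{lem}

\begin{proof}
By Lemma \ref{orbit}, $X^H$ consists of finitely many orbits of $B^H/H$. This group has dimension one in the first case and two in the second.

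A surface $Y\subset X^H$ is therefore an irreducible component. So it is stable under the connected reductive group $L=C_G(H)$, and it is a spherical $L$-variety. It is rational by Lemma \ref{orbit}. Repeated normalization and blowing up of singular points gives a resolution $\tilde Y\to Y$ \cite{Li}, which is $L$-equivariant. The smooth complete surface $\tilde Y$ is projective, and $\tilde Y^T$ is finite since $\tilde Y$ is spherical. Put $s=s_\alpha$.

If $\tilde Y\simeq\P^2$, there are three fixed points. The reflection $s$ exchanges the attractive point $x$ and the repulsive point of $\alpha^\vee$, and it fixes the third point $y$. The line through $x$ and $y$ is $T$-stable.

Otherwise there is a birational morphism $\tilde Y\to\F_n$ to a rational ruled surface. By Blanchard's lemma \cite[Proposition 4.2.1]{BSU}, the action of $L$ descends to $\F_n$ and to the base $\P^1$ of the ruling. The group $L/H$ is semisimple of rank one and has a dense orbit on $\P^1$, so it acts transitively there. Thus $L$ has no fixed point in $\F_n$. The finite set over which $\tilde Y\to\F_n$ is not an isomorphism is $L$-stable, hence empty. Now $T$ preserves exactly two fibres, which $s$ exchanges, and it fixes two points on each. Let $x,y$ be the fixed points on one of these fibres.

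In both cases $\tilde Y^T=\{x,sx,y,sy\}$. Each $e_z(\tilde Y)$ is a nonzero rational multiple of $\chi^{-2}$, and $e_{sz}(\tilde Y)=e_z(\tilde Y)$ because $s\chi=-\chi$. The sum of the multiplicities is the pushforward of $[\tilde Y]$ to a point, which vanishes for degree reasons. These facts give the formula on $\tilde Y$. It passes to $Y$ by pushforward, and $\tilde Y^T\to Y^T$ is surjective by Borel's fixed point theorem.
\end{proof}

\subsection{The presentation}
We can now prove the main result.

\begin{thm}\label{main}
Let $X$ be a complete spherical $G$-variety over an algebraically closed field of any characteristic. Then $i_T^*:A^*_T(X)\to S^{X^T}$ is injective. Its image is the set of families $(f_x)$ that satisfy the following relations.
\begin{enumerate}[(i)]
\item $f_x\equiv f_y \pmod\chi$, if $\chi$ is primitive and $x,y$ lie on a $T$-stable curve whose weight is a multiple of $\chi$.
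\item $f_x+f_{s_\alpha x}\equiv f_y+f_{s_\alpha y}\pmod{\chi^2}$, if $x,y,\chi$ are as in {\rm (i)} and the root $\alpha$ is a multiple of $\chi$.
\item $\sum_{x\in Y^T} e_x(Y)f_x\in S$, if $Y$ is the closure of $O^{T[p]}$ for a prime $p$ and a $B$-orbit $O$ with $\dim O^{T[p]}>0$.
\end{enumerate}
With rational coefficients, the image is defined by {\rm (i)} and {\rm (ii)} alone.
\end{thm}

\begin{proof}
By Corollary \ref{strata}, Proposition \ref{crit} applies to $X$. Fix a primitive $\chi$ and put $H=\ker\chi$. We claim that (i) and (ii) for $\chi$ hold if and only if $\int_Yf\in S_{(\chi)}$ for all $T$-stable subvarieties $Y\subset X^H$. Note that nonzero integers are units in $S_{(\chi)}$, and that $S\cap\chi^kS_{(\chi)}=\chi^kS$.

By \eqref{curve}, the conditions for curves are exactly (i). If no root is a multiple of $\chi$, there is nothing more to prove. So let $\alpha$ be such a root. By Lemma \ref{surface}, the condition for a surface $Y$ says that $f_z+f_{s_\alpha z}$ is independent of $z\in Y^T$ modulo $\chi^2$. This follows from (ii), and it implies (ii) for all curves in $Y$. A curve in $X^H$ that lies on no surface of $X^H$ is an irreducible component, so it is stable under $C_G(H)$. Since $s_\alpha$ inverts $\alpha^\vee$, it exchanges the two ends of such a curve, and (ii) is trivial for it. The claim follows, and with it the rational statement.

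Relation (iii) is necessary by Proposition \ref{crit}(b). Conversely, by Corollary \ref{strata}, the varieties in (iii) and the fixed points generate $A^T_*(X^{T[p]})$. So (iii) implies the conditions at $p$ in Proposition \ref{crit}(c).
\end{proof}

Relation (ii) contains both the four-term relation of \cite[Theorem 4.8]{Go} and, when $s_\alpha y=y$, the three-term relation. The list (iii) is finite by Corollary \ref{strata}. We now make it explicit.

\begin{prop}\label{explicit}
Let $p$, $O$ and $Y$ be as in Theorem \ref{main}{\rm (iii)}. Assume that $p\neq\ch\k$, or that all $B$-orbits in $X$ are separable.
\begin{enumerate}[(a)]
\item Suppose that $p$ is odd or that $G$ has no direct factor $Sp_{2n}$. Then the orbits $O$ that occur are those with $0\neq M(O)\subset p\Delta$. The variety $Y$ is a $T$-orbit closure with lattice $M(O)$, and the sum in {\rm (iii)} is \eqref{toric}.
\item In the remaining case, the sum is again given by \eqref{toric} if $M(O)=0$. If $M(O)\neq0$, then \eqref{rec}, applied to a $B$-eigenfunction on $O$ of nonzero weight, expresses it through the sums for sets $O'^{\,T[2]}$ of smaller dimension.
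\end{enumerate}
\end{prop}

\begin{proof}
Put $D=T[p]$. By Lemma \ref{orbit}, $O^D\simeq T_O\times V^D$ is one orbit of $TU^D$. In case (a) we have $U^D=1$ by Lemma \ref{roots}, so $V^D=0$.

In case (b), $T$ has a dense orbit in $U^D$ by the same lemma. If $M(O)=0$, then $O^D=U^Dx$ with $x\in X^T$, so $T$ has a dense orbit in $Y$. A $B$-eigenfunction on $O$ is invertible on $O^D$. The components of its divisor on $Y$ are therefore $B^D$-stable, and so they are closures of $B^D$-orbits in $X^D$.
\end{proof}

\begin{ex}\label{quadrics}
Let $\ch\k=0$, and let $G=PGL_n$ act on the space of quadrics $X=\P(\mathrm{Sym}^2\k^n)$. Let $t_1,\dots,t_n$ be the diagonal characters of $GL_n$, and let $x_i$ be the square of the $i$-th basis vector. The diagonal quadrics form a $\P^{n-1}$ fixed by $T[2]$. It gives the relation
$$\sum_{i=1}^n\frac{f_{x_i}}{\prod_{j\neq i}(t_j-t_i)}\in2^{\,n-1}S.$$
Here $r_2(X)\geq n-1$. By Proposition \ref{fail}, the CS property fails for $n\geq3$, and $A^*_T(X)$ cannot be defined by relations that each involve fewer than $n$ fixed points. For $n\geq5$, no conditions on pairs, triples and quadruples describe the integral ring.
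\end{ex}

\subsection{The size of the new relations}
Let $X$ be a normal spherical variety. Let $M\subset\Delta$ be its {\em weight lattice}, that is, $M(O)$ for the open $B$-orbit $O$. Let $P_X\supset B$ be the stabilizer of this orbit, and let $\Phi_X$ be the set of roots of the unipotent radical of $P_X$. Both $M$ and $\Phi_X$ depend only on the open $G$-orbit.

A {\em group embedding} is a normal $K\times K$-variety that contains the connected reductive group $K$ as an open orbit. It is spherical for $K\times K$.

For $D\subset T$, call $(N,J)$ a {\em $D$-pair} if $N$ is a direct summand of $M$, $J$ is a subset of $\Phi_X$, and $w(N+\Z J)\subset D^\perp$ for some $w\in W$.

\begin{prop}\label{contract}
Let $X$ be a normal spherical variety and $Y\subset X^D$ a $T$-stable subvariety. Assume that $D$ is smooth or that $X$ is a group embedding. Then $D$-pairs exist, and
$$\dim Y\leq\max\,(\rk N+|J|),\qquad \rk\Lambda(Y)\leq\max\,\rk(N+\Z J),$$
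where the maxima are taken over all $D$-pairs.
\end{prop}

\begin{proof}
By \cite{Su}, some $G$-stable open subset that meets $Y$ embeds equivariantly in a projective space. Replacing $X$ by the normalization of the closure of this subset, we may assume that $X$ is projective. Choose a very ample $G$-linearized line bundle $\mathcal L$, and let $R=\bigoplus_{n\geq0}H^0(X,\mathcal L^n)$, a normal domain.

\smallskip
{\em Step 1: the highest weights.}
The algebra $R^U$ is finitely generated \cite{Gr}, normal and multiplicity free. So $R^U\simeq\k[\Gamma]$ for a finitely generated saturated monoid $\Gamma$ of pairs $(n,\lambda)$, with $\lambda$ dominant. Every rational $B$-eigenfunction is a quotient of two $B$-eigensections, by the Lie--Kolchin theorem applied to its denominators. Hence the degree zero part of $\Z\Gamma$ is $M$.

The $T$-orbits $Z_F$ of $Z=\Proj\k[\Gamma]$ correspond to the nonzero faces $F$ of $\Gamma$. The lattice $N_F=\Lambda(Z_F)$ is the degree zero part of $\Z F$. Since $\Gamma$ is saturated, $\Z F=\Z\Gamma\cap\R F$. So $N_F$ is a direct summand of $M$.

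Let $\Phi_F$ be the set of positive roots $\alpha$ with $\langle\lambda,\alpha^\vee\rangle\neq0$ for some $(n,\lambda)\in F$. These are the roots of the unipotent radical $U_F$ of a parabolic subgroup $P_F\supset B$. The divisor of a $B$-eigensection misses the open $B$-orbit, so it is $P_X$-stable. The section is therefore a $P_X$-eigenvector. This shows that $\Phi_F\subset\Phi_X$.

\smallskip
{\em Step 2: the contraction.}
Let $B^-$ and $P_F^-$ be opposite to $B$ and $P_F$. Let $\nabla(\lambda)\subset\k[G]$ be the module induced from the character $\lambda$ of $B^-$, and put
$$\bar R=\bigoplus_{(n,\lambda)\in\Gamma}\nabla(\lambda)\otimes e^{(n,\lambda)}\ \subset\ \k[G]\otimes\k[\Gamma],\qquad X_0=\Proj\bar R.$$
We use the following results of Grosshans \cite{Gr}. The algebra $R$ has an increasing filtration by graded $G$-submodules, finite in each degree, such that $\gr R$ is a finitely generated graded $G$-subalgebra of $\bar R$. The algebra $\bar R$ is finite over $\gr R$. The two are equal if the $G$-module $R$ has a good filtration, as it always does in characteristic zero. In characteristic $q>0$, every element of $\bar R$ has a $q^k$-th power in $\gr R$ for some $k$. This last fact is due to Mathieu; see \cite[Section 4.4 and Theorem 29]{FK}.

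If $X$ is an embedding of a group $K$, we twist the linearization by a character so that the diagonal of $K\times K$ acts trivially on the fibre at $1$. Then $\Spec R$ is a normal affine embedding of $K\times\mathbb G_m$. The coordinate ring of such an embedding has a good filtration \cite[Section 6.2]{BK}, so $\gr R=\bar R$ in this case.

\smallskip
{\em Step 3: fixed points in $X_0$.}
Evaluation at $1\in G$ is a $B^-$-equivariant surjection $\bar R\to\k[\Gamma]$. It embeds $Z$ in $X_0$ as a closed $B^-$-stable subvariety, so $GZ$ is closed. As $\bar R\subset\k[G]\otimes\k[\Gamma]$, the set $GZ$ is also dense, and so $GZ=X_0$. For $(n,\lambda)\in F$, the elements of $\nabla(\lambda)$ are eigenvectors for right translation by $P_F^-$. Hence $P_F^-$ preserves $Z_F$. Since $G=\bigcup_{w\in W} wU_FP_F^-$, the sets $wU_FZ_F$ cover $X_0$.

The $T$-equivariant map $U_F\times Z_F\to X_0$ is an immersion. To see this, let $\phi_\delta\in\bar R$ be a highest weight vector for $\delta\in\Gamma$, and fix $\gamma=(n,\lambda)$ in the relative interior of $F$. The image lies in the affine open set $\phi_\gamma\neq0$. The functions $\phi_\delta/\phi_\gamma^k$, with $\delta\in F$ of degree $kn$, pull back to a spanning set of $\k[Z_F]$. The functions $\phi/\phi_\gamma^k$, with $\phi\in\nabla(k\lambda)\otimes e^{k\gamma}$, pull back to a spanning set of $\k[U_F]$. Indeed, $\lambda$ defines an ample line bundle on $G/P_F^-$, and $U_F$ is the open cell where $\phi_\gamma$ does not vanish.

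As a $T$-variety, $U_F$ is the module with weights $\Phi_F$. It follows that $X_0^D$ is the union of finitely many pieces
$$w\Bigl(\prod_{\alpha\in J}U_\alpha\times Z_F\Bigr),\qquad wN_F\subset D^\perp,\quad J=\Phi_F\cap w^{-1}D^\perp.$$
Here $(N_F,J)$ is a $D$-pair. The piece has dimension $\rk N_F+|J|$, and its $T$-orbits have dimension at most $\rk(N_F+\Z J)$.

\smallskip
{\em Step 4: the limit of $Y$.}
It remains to find a closed $T$-stable subset $Y_0\subset X_0^D$ of dimension $\dim Y$ that contains an orbit of dimension at least $\rk\Lambda(Y)$. Let $I\subset R$ be the ideal of $Y$, and let $A=\gr R/\gr I$. The algebras $A$ and $R/I$ are graded by $\Z\times\Delta$, and their graded pieces have the same dimensions. Let $Y_0$ be the preimage of $\Proj A$ under the finite surjection $X_0\to\Proj\gr R$. Then $\dim Y_0=\dim Y$.

Let $y\in Y_0$ and $\eta\in\Lambda(Ty)$. Then $\eta$ is the difference of the weights of two $T$-eigenvectors in $\bar R$, of equal degree, that do not vanish at $y$. If $\gr R=\bar R$, they give nonzero elements of $A$, so $\eta\in\Lambda(Y)\subset D^\perp$. Otherwise $\ch\k=q>0$ and $D$ is smooth. Taking powers, we get $q^k\eta\in D^\perp$ for some $k$. Since $\Delta/D^\perp$ has no $q$-torsion, again $\eta\in D^\perp$. Thus $Y_0\subset X_0^D$.

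The degrees occurring in the domain $R/I$ form a submonoid of $\Z\times\Delta$ of rank $1+\rk\Lambda(Y)$. It is not covered by finitely many cosets of subgroups of smaller rank. On the other hand, $A$ has a finite filtration whose quotients are shifts of graded domains $A/\mathfrak a$. For one of these domains, the degrees must generate a group of rank at least $1+\rk\Lambda(Y)$. Then $\Proj(A/\mathfrak a)$ contains an orbit of dimension at least $\rk\Lambda(Y)$, and so does $Y_0$.
\end{proof}

For a prime $p$, put $\Psi_p=\Phi_X\cap p\Delta$ and
$$d_p=\dim_{\Z/p}\frac{M\cap p\Delta}{pM},\qquad \rho_p=\min\bigl\{d_p+|\Psi_p|,\ \rk(M+\Z\Psi_p)\bigr\}.$$
Thus $d_p$ is the number of cyclic factors in the $p$-primary torsion of $\Delta/M$. By Lemma \ref{roots}, $\rho_p=d_p$ unless $p=2$ and $G$ has a direct factor $Sp_{2n}$. A {\em model} of $X$ is a complete normal $G$-variety with the same open $G$-orbit.

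\begin{thm}\label{sharp}
Let $X$ be a complete normal spherical variety. Then $r_p(X)\leq\rho_p$ for every prime $p\neq\ch\k$. If $\ch\k=0$, then moreover:
\begin{enumerate}[(a)]
\item Some smooth projective model $X'$ has $r_p(X')=\rho_p$ for all $p$. If $\rho_p\geq1$, then $A^*_T(X')$ cannot be defined by relations that each involve at most $\rho_p$ fixed points.
\item Relations {\rm (i)} and {\rm (ii)} define the integral ring of every model if and only if $\rho_p=0$ for all $p$.
\item Every model has the CS property if and only if $\rho_p\leq1$ for all $p$.
\end{enumerate}
If $G$ has no direct factor $Sp_{2n}$, the conditions in {\rm (b)} and {\rm (c)} say that the torsion subgroup of $\Delta/M$ is trivial and cyclic, respectively.
\end{thm}

\begin{proof}
If $(N,J)$ is a $T[p]$-pair, then $J\subset\Psi_p$, and $N/pN$ injects into $(M\cap p\Delta)/pM$. So $\rk(N+\Z J)\leq\rho_p$, and Proposition \ref{contract} gives the inequality.

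Now let $\ch\k=0$. The valuation cone $\mathcal V\subset\Hom(M,\R)$ is rational polyhedral with nonempty interior, and toroidal models correspond to fans with support $\mathcal V$ \cite{Ti}. Fix $p$ and put $d=d_p$. We claim that $M$ has a direct summand $N$ such that
\begin{equation}\label{summand}
N\subset p\Delta,\qquad\rk(N+\Z\Psi_p)=\rho_p,\qquad \mathcal V\cap N^\perp\text{ spans }N^\perp.
\end{equation}

If $d=\rk M$, take $N=M$. Otherwise consider the Grassmannian of $d$-dimensional subspaces $E\subset M\otimes\R$. Those for which $E^\perp$ meets the interior of $\mathcal V$ form a nonempty open set. Since $\Psi_p$ is linearly independent, those with $\dim(E+\R\Psi_p)=\rho_p$ form a dense open set. Choose $E$ in both sets, with basis $v_1,\dots,v_d$, and let $m_1,\dots,m_d$ lift a basis of $(M\cap p\Delta)/pM$. For $t\gg0$, choose $z_i\in m_i+pM$ at bounded distance from $tv_i$. The real span of the $z_i$ tends to $E$, so it lies in both open sets for large $t$. Let $N$ be its intersection with $M$. The $z_i$ are independent in $M/pM$, so they generate a subgroup of $N$ of index prime to $p$. They lie in $p\Delta$, hence so does $N$. This proves \eqref{summand}.

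Start from a projective toroidal model. For each of the finitely many $p$ with $\rho_p>0$, cut its fan by the hyperplanes orthogonal to the vectors of a basis of the corresponding $N$. Then make the fan regular by star subdivisions. These operations give projective morphisms, so we obtain a smooth projective model $X'$.

By the local structure theorem \cite[Section 29]{Ti}, $X'$ has an open subset that is $T$-equivariantly isomorphic to $R_u(P_X)\times Z'$. Here $Z'$ is the toric variety with lattice $M$ and the same fan. By \eqref{summand}, some cone of the fan spans $N^\perp$. The corresponding orbit $Z'_N\subset Z'$ has lattice $N$. So $\prod_{\alpha\in\Psi_p}U_\alpha\times Z'_N$ has lattice $N+\Z\Psi_p\subset p\Delta$, and $r_p(X')\geq\rho_p$. With Proposition \ref{fail}(b), this proves (a).

If all $\rho_p$ vanish, then (iii) is empty for every model. If all $\rho_p\leq1$, then Corollary \ref{cs} applies to every model. The converses follow from Proposition \ref{fail} applied to $X'$. Note that the family $f$ found there satisfies (i) and (ii), because $pf$ does.
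\end{proof}

The case of the inequality where $\Delta/M$ is torsion free is close to a result of Brion and Joshua \cite{BJ}, used in \cite[Proposition 4.1]{Go}: in characteristic zero, if the generic stabilizer in $B$ is connected, then so are all stabilizers in $B$.

\subsection{Group embeddings}
We now let $G\times G$ act on an embedding of $G$. Its maximal torus is $\TT=T\times T$, and $S$ denotes the symmetric algebra of $\Delta\oplus\Delta$.

\begin{thm}\label{groups}
Let $X$ be a complete normal embedding of $G$, in any characteristic. The following are equivalent.
\begin{enumerate}[(a)]
\item $X$ has the CS property.
\item $A^*_\TT(X)$ is the ring of families with $f_x\equiv f_y\pmod\eta$ whenever $x,y$ lie on a $\TT$-stable curve of weight $\eta$.
\item $G$ has no direct factor $Sp_{2n}$ with $n\geq1$.
\end{enumerate}
In particular, {\rm (a)} and {\rm (b)} hold if $G$ is semisimple of adjoint type.
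\end{thm}

\begin{proof}
For the Borel subgroup $B\times B^-$, the weight lattice is $M=\{(\lambda,-\lambda)\mid\lambda\in\Delta\}$. It is a direct summand of $\Delta\oplus\Delta$, and it contains no nonzero multiple of a root. Let $\chi$ be primitive. If a root is a multiple of $\chi$, then every $(\ker\chi)$-pair has $N=0$ and $|J|\leq1$. By Proposition \ref{contract} and Lemma \ref{surface}, we get $\dim X^{\ker\chi}\leq1$ for all $\chi$. Now apply Proposition \ref{crit} and \eqref{curve} to each $X^{\ker\chi}$. It follows that the ring in (b) is the intersection of the images of the $A^*_\TT(X^{\ker\chi})$. Hence (a) and (b) are equivalent.

For $m\geq2$, every $\TT[m]$-pair has $N=0$, and its set $J$ consists of roots divisible by $m$. By Lemma \ref{roots} and Proposition \ref{contract}, $X^{\TT[m]}$ is finite for $m\geq3$. Under (c) it is also finite for $m=2$. So (c) implies (a), by Corollary \ref{cs}.

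Assume that (c) fails, and let $\alpha\in2\Delta$ be a root of $G$. We first choose a suitable fixed point. For a general one-parameter subgroup $\nu$ of $\TT$ and all large $k$, the one-parameter subgroup $\nu_k=\nu+k(\alpha^\vee,0)$ is regular and has fixed locus $X^\TT$. Since $X^\TT$ is finite, there is a point $x\in X^\TT$ such that, for infinitely many $k$, the set of $y$ with $\lim_{t\to0}\nu_k(t)y=x$ is dense in $X$.

By \cite{Su}, a $G\times G$-stable neighbourhood of $x$ embeds in the space of lines $\P(V^*)$, where $V$ is a finite-dimensional module of sections of a linearized line bundle. After twisting the linearization as in Proposition \ref{contract}, we have $V\subset\k[G]$. Let $\mu=(\lambda_1,\lambda_2)$ be the weight of the line $x\subset V^*$. A general point of $X$ has a nonzero component in every weight space of $V^*$. So $\mu$ minimizes $\nu_k$ among the weights of $V^*$, for infinitely many $k$.

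As $\nu_k$ is regular, it follows that $x$ is fixed by a Borel subgroup containing $\TT$. Likewise, $-\mu$ is the weight of an eigenvector in $V\subset\k[G]$ for the opposite Borel subgroup, and so $\lambda_2\in-W\lambda_1$. Letting $k$ tend to infinity, we see that $\mu$ also minimizes $(\alpha^\vee,0)$. The weights of this one-parameter subgroup in $V^*$ are symmetric about zero and not all zero. Hence $\langle\lambda_1,\alpha^\vee\rangle\neq0$, and therefore $\langle\lambda_2,\beta^\vee\rangle\neq0$ for some $\beta\in W\alpha$.

Consider the reductive subgroup containing $\TT$ with roots $(\pm\alpha,0)$ and $(0,\pm\beta)$. Its orbit map at $x$ induces a $\TT$-equivariant morphism $\P^1\times\P^1\to X$ from its flag variety. Comparing weights shows that exactly one of the four fixed points maps to $x$.

Let $\pi$ be the product of the primitive characters $\chi$, taken up to sign, for which $X^{\ker\chi}$ is infinite. Let $f_x=2\pi$, and let $f$ vanish elsewhere. Since $X^{\TT[m]}$ is finite for $m\geq3$, the weight of every curve is primitive or twice a primitive character. So $f$ lies in the ring described in (b). If $f$ came from $A^*_\TT(X)$, then integrating its pullback over $\P^1\times\P^1$ would give
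$$\frac{2\pi}{(\alpha,0)\cdot(0,\beta)}\in S.$$
This is impossible, since the denominator lies in $4S$ and $\pi\notin2S$. Thus (b) fails.
\end{proof}

\section{Further remarks}

\noindent(1) {\em The curves do not determine the image.}
For Hamiltonian actions on compact manifolds with isolated fixed points, Zoller \cite{Z} recovers the integral equivariant cohomology from the orbits of dimension at most one. This fails for $A^*_T$ of singular spherical varieties. Let $G=T$ with $\Delta=\Z a\oplus\Z b$. Let $Y_1$ and $Y_2$ be the toric surfaces given by the fan of quadrants, with character lattices $2\Delta$ and $2\Delta+\Z(a+b)$. In both, the $T$-stable curves form a square with weights $2a$ and $2b$. By \eqref{toric}, the multiplicities are $\pm1/(4ab)$ on $Y_1$ and $\pm1/(2ab)$ on $Y_2$. So the family $(2ab,0,0,0)$ is a class on $Y_2$ but not on $Y_1$.

\smallskip

\noindent(2) {\em The prime $p=\ch\k$.}
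Theorems \ref{main} and \ref{groups} include this prime. When there are inseparable orbits, however, we obtain the coefficients in (iii) only through the general recursion \eqref{rec}. The restrictions on $p$ in Proposition \ref{explicit} and Theorem \ref{sharp} are necessary. If $G$ acts on $X=G/B$ through a Frobenius endomorphism, then $M=0$ but $X^{T[p]}=X$, and every Schubert variety of positive dimension appears in (iii).

\smallskip

\noindent(3) {\em Completeness cannot be dropped.}
This is so even if every $G$-orbit contains a $T$-fixed point. In characteristic zero, let $X\subset\P(\mathfrak{sl}_2)$ be the complement of the invariant conic. It is a homogeneous spherical $PGL_2$-variety with one $T$-fixed point. The class $c_1^T(\mathcal O(1))$ is nonzero, because $\mathcal O(1)$ generates $\mathrm{Pic}(X)\simeq\Z/2$. It is killed by $2$, because the determinant trivializes $\mathcal O(2)$ equivariantly. Hence $i_T^*$ is not injective.

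\end{document}
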